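\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\bfG{\mathbf G}
\newcommand\bfT{\mathbf T}
\newcommand\bfc{\mathbf c}
\newcommand\gra{\mathfrak a}
\newcommand\gre{\mathfrak e}
\newcommand\grg{\mathfrak g}
\newcommand\grh{\mathfrak h}
\newcommand\grk{\mathfrak k}
\newcommand\grp{\mathfrak p}
\newcommand\grt{\mathfrak t}
\newcommand\gru{\mathfrak u}
\newcommand\lam{\lambda}
\newcommand\del{\delta}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\wh{\widehat}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ad{\operatorname{Ad}}
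\newcommand\sgn{\operatorname{sgn}}
\newcommand\re{\operatorname{Re}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Herm{\operatorname{Herm}}

\begin{document}

\title{Positivity of archimedean basic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bfG$ be a split reductive group over $F=\RR$ or $\CC$ and let $\rho$ be a
representation of the dual group with finite kernel. The basic function of $\rho$ is the
function on $\bfG(F)$ whose spherical transform is the local $L$-factor of $\rho$. Its
$p$-adic counterpart is given by an explicit formula with non-negative terms. At an
archimedean place it is defined by an oscillatory integral.

We express the archimedean basic function as a direct image of an explicit positive measure,
and we prove that it is everywhere positive. The construction applies to products of
$\Gamma$-functions of the infinitesimal character on any real reductive group.

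We also give a criterion for a real power of the $L$-factor to be the transform of a positive
measure. The answer is the same for $\RR$ and for $\CC$. For the standard $L$-factor of
$\GL(n)$ the admissible exponents are the positive integers and the numbers greater than $n-1$.
\end{abstract}
\maketitle

%--------------------------------------------------------------------
\section{Introduction}

\subsection{Notation}\label{SS:not}
Throughout, $G$ is the group of real points of a connected reductive group over $\RR$.
Complex groups are included by restriction of scalars. Fix a maximal compact subgroup $K$,
the Cartan decomposition $\grg=\grk\oplus\grp$ and an Iwasawa decomposition $G=KAN$ with
$\gra=\operatorname{Lie}A\subset\grp$. Define $H:G\to\gra$ by $g\in Ke^{H(g)}N$. We write $W$
for the Weyl group of $\gra$ and $\del$ for the half-sum of the positive restricted roots,
counted with multiplicities.

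For $\lam\in\gra^*_\CC$ the zonal spherical function is
\begin{equation}\label{E:phi}
\ph_\lam(g)=\int_K e^{\la\lam-\del,H(gk)\ra}\,dk .
\end{equation}
Haar measures on compact groups have mass $1$. One has $\ph_{w\lam}=\ph_\lam$ for $w\in W$,
$\ph_\del=1$ and $|\ph_\lam|\le\ph_{\re\lam}$. For real $\lam$ the function $\ph_\lam$ is
positive. The corresponding irreducible spherical representation is denoted by $\pi_\lam$.

By a {\it spherical measure} we mean a positive Borel measure $m$ on $G$ which is invariant
under left and right translations by $K$. We set
$$
\wh m(\lam)=\int_G\ph_\lam\,dm,\qquad D(m)=\{\lam\in\gra^*\mid \wh m(\lam)<\infty\}.
$$
The integral converges absolutely when $\re\lam\in D(m)$. If $D(m)\ne\emptyset$ then $m$ is
finite on compact sets. We denote Harish-Chandra's $c$-function by $\bfc(\lam)$, and we
normalize the Lebesgue measure on $\gra^*$ so that $|\bfc(i\xi)|^{-2}d\xi$ is the spherical
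Plancherel measure.

Finally, $F$ stands for $\RR$ or $\CC$, $d=[F:\RR]$, and
$\Gamma_F(s)=d\,(d\pi)^{-ds/2}\,\Gamma(ds/2)$.

\subsection{The Gaussian on $\GL(n)$}\label{SS:gln}
Let $G=\GL(n,F)$. The standard $L$-factor of $\pi_\lam$ is $\prod_j\Gamma_F(s+\lam_j/d)$.
In the theory of Godement and Jacquet \cite{GJ} it appears, up to a positive constant, as the
integral of $\ph_\lam$ against the function
\begin{equation}\label{E:gauss}
|\det g|_F^{\,s+(n-1)/2}\;e^{-d\pi\tr(gg^*)} .
\end{equation}
This function is positive. So is its $p$-adic analogue, in which the Gaussian is replaced by
the characteristic function of the set of integral matrices.

\subsection{General split groups}\label{SS:split}
Let now $G=\bfG(F)$, where $\bfG$ is a connected split reductive group over $F$ with split
maximal torus $\bfT$. We identify $\gra$ with $X_*(\bfT)\otimes\RR$. Let
$\rho:G^\vee\to\GL(n,\CC)$ be an algebraic representation of the dual group, with weights
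$\mu_1,\dots,\mu_n\in\gra$. Then
\begin{equation}\label{E:L}
L(s,\pi_\lam,\rho)=\prod_{j=1}^n\Gamma_F\bigl(s+\la\lam,\mu_j\ra/d\bigr).
\end{equation}
If $\ker\rho$ is finite and $s>0$, the {\it basic function} is defined by
\begin{equation}\label{E:basic}
\LL_{\rho,s}(g)=\int_{\gra^*}L(s,\pi_{i\xi},\rho)\,\ph_{-i\xi}(g)\,|\bfc(i\xi)|^{-2}\,d\xi .
\end{equation}
It takes the place of \eqref{E:gauss} in the programme of Braverman and Kazhdan \cite{BK}, and
it is the test function by which $L$-functions are inserted into the trace formula.

Over a non-archimedean field the basic function has been computed by Li \cite{Li} in terms of
symmetric powers of $\rho$ and Kazhdan--Lusztig polynomials, and all terms of that formula are
non-negative. Bouthier, Ng\^o and Sakellaridis \cite{BNS} relate it to the intersection complex
of an arc space. Over an archimedean field the spherical theory has been developed by Getz
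\cite{Ge} and by Luo \cite{Luo}, who studies the asymptotics of \eqref{E:basic}. For general
$\rho$ we know of no formula without cancellation in the literature, and of no result on the
sign of $\LL_{\rho,s}$. Our purpose is to supply both.

For real $s$ put
$$
D_s=\{\lam\in\gra^*\mid ds+\la\lam,\mu_j\ra>0\text{ for all }j\}.
$$
This set contains $0$ when $s>0$.

\begin{Thm}\label{T:main}
Let $\rho$ be any algebraic representation of $G^\vee$, and assume that $D_s\ne\emptyset$.
\begin{enumerate}
\item There is a unique spherical measure $m$ with $D(m)=D_s$ such that
$\wh m(\lam)=L(s,\pi_\lam,\rho)$ whenever $\re\lam\in D_s$.
\item If $\ker\rho$ is finite, then $m$ has a real-analytic density which is everywhere
positive. In particular $\LL_{\rho,s}(g)>0$ for all $s>0$ and all $g\in G$.
\end{enumerate}
\end{Thm}

The measure is given, up to a constant and a central translation, by the finite-dimensional
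integral \eqref{E:explicit}, whose integrand is positive. Since $\ph_\del=1$ and
$-\del\in W\del$, we obtain the exact range of integrability and the exact $L^1$-norm.

\begin{Cor}
Let $\ker\rho$ be finite and $s>0$. Then $\LL_{\rho,s}\in L^1(G)$ if and only if
$ds>\max_j\la\del,\mu_j\ra$. In that case $\|\LL_{\rho,s}\|_1=L(s,\pi_\del,\rho)$, the
$L$-factor of the trivial representation.
\end{Cor}

Theorem \ref{T:main} is a special case of Theorem \ref{T:general}, in which $G$ is an arbitrary
real reductive group.

\subsection{Powers of $L$-factors}\label{SS:powers}
For $G=\GL(1,F)$ the measure of Theorem \ref{T:main} is infinitely divisible. One may ask what
remains of this for other groups. Call a real number $\tau>0$ {\it admissible} if for every
$s>0$ there is a spherical measure $m$ with $0\in D(m)$ and
$\wh m(i\xi)=L(s,\pi_{i\xi},\rho)^\tau$ for all $\xi\in\gra^*$. Here and below we use the
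continuous branch of the power which is positive at the origin.

Let $U^\vee$ be a maximal compact subgroup of $G^\vee$ such that
$\gre=i\operatorname{Lie}U^\vee$ contains $\gra^*$. We may assume that
$\rho(U^\vee)\subset U(n)$. Then the differential $\rho_*$ maps $\gre$ to the space $\Herm_n$
of Hermitian matrices.

\begin{Thm}\label{T:powers}
\begin{enumerate}
\item The number $\tau$ is admissible if and only if the function
$X\mapsto\det(1+i\rho_*X)^{-\tau}$ is positive-definite on the vector space $\gre$.
In particular, admissibility does not depend on $F$.
\item Every $\tau\in\ZZ_{>0}\cup(n-1,\infty)$ is admissible. If $\rho$ is the standard
representation of $\GL(n)$, no other $\tau$ is admissible.
\item Assume that there is a $W$-fixed $\sigma\in\gra^*$ with $\la\sigma,\mu_j\ra>0$ for all
$j$. If every $\tau>0$ is admissible, then $\rho$ is a direct sum of characters.
\end{enumerate}
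\end{Thm}

\subsection{The method}
We regard \eqref{E:L} as an invariant function on $\gre$. It is the restriction of an invariant
function on $\Herm_n$, and the property of being the Laplace transform of a positive measure
survives restriction to a subspace. We then carry invariant measures on $\gre^*$ to spherical
measures on $G$ by a positive kernel.

Several ingredients are borrowed. Klyachko \cite{Kl} used Harish-Chandra's formula for orbital
integrals to compare invariant measures on Hermitian elements with spherical measures on a
complex group. We apply that formula to the dual group. The passage between a complex group and
its real forms is Flensted-Jensen's method \cite{FJ}. Positive kernels of this kind do not exist
for arbitrary root multiplicities, see \cite{RV}. The measure of Section \ref{S:model} is a
polynomial ensemble of derivative type in the sense of Kuijlaars and Rom\'an \cite{KR}. The
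scaling limit of Section \ref{S:powers} is close to the one in \cite{ABJ}.

For a quasi-split group which is neither split nor complex, our argument covers the
representations of the $L$-group which are induced from its identity component (see
\ref{SS:quasi}). We do not know whether positivity holds for all representations of the
$L$-group in that case.

%--------------------------------------------------------------------
\section{Spherical measures}

This section records two consequences of the spherical inversion formula. The group $G$ is
arbitrary, and our reference for spherical functions is \cite[Ch.~IV]{He}.

\subsection{Central twists}\label{SS:twist}
If $\lam_0\in\gra^*$ is fixed by $W$, then $\omega(g)=e^{\la\lam_0,H(g)\ra}$ is a positive
character of $G$ and $\ph_{\lam+\lam_0}=\omega\ph_\lam$. Hence
$\wh{\omega m}(\lam)=\wh m(\lam+\lam_0)$. If $Z\in\gra$ is central in $\grg$, then translating
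$m$ by $e^Z$ multiplies $\wh m(\lam)$ by $e^{\la\lam,Z\ra}$.

The identity $\int_K\ph_\lam(gkh)\,dk=\ph_\lam(g)\ph_\lam(h)$ gives
\begin{equation}\label{E:conv}
\wh{m_1*m_2}(\lam)=\wh m_1(\lam)\,\wh m_2(\lam),\qquad \re\lam\in D(m_1)\cap D(m_2).
\end{equation}

\begin{Lem}\label{L:unique}
The function $\wh m:\gra^*\to[0,\infty]$ is convex and $W$-invariant. If $D(m)$ is non-empty,
then it contains a $W$-fixed point. For any such point $\lam_0$, the measure $m$ is determined
by the restriction of $\wh m$ to $\lam_0+i\gra^*$.
\end{Lem}

\begin{proof}
By \eqref{E:phi}, $\ph_\lam(g)$ is a convex function of $\lam\in\gra^*$. So $\wh m$ is convex
and $W$-invariant, and the average of a $W$-orbit in $D(m)$ lies in $D(m)$.

For the last claim we may assume by \ref{SS:twist} that $\lam_0=0$. Let
$h\in C_c^\infty(K\backslash G/K)$ and put $\wh h(\lam)=\int h\ph_\lam\,dg$. The function
$\wh h(i\xi)$ decreases rapidly, $|\bfc(i\xi)|^{-2}$ has polynomial growth, and
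$$
h(g)=\int_{\gra^*}\wh h(-i\xi)\,\ph_{i\xi}(g)\,|\bfc(i\xi)|^{-2}d\xi .
$$
Since $|\ph_{i\xi}|\le\ph_0$, Fubini's theorem gives
\begin{equation}\label{E:pars}
\int_G h\,dm=\int_{\gra^*}\wh h(-i\xi)\,\wh m(i\xi)\,|\bfc(i\xi)|^{-2}d\xi .
\end{equation}
These integrals determine $m$.
\end{proof}

\begin{Lem}\label{L:density}
Let $\lam_0\in D(m)$ be $W$-fixed, and assume that $|\wh m(\lam_0+i\xi)|\le Ce^{-\eps|\xi|}$
for some $C,\eps>0$. Then $m$ has a real-analytic density $f\ge0$. If $\lam_0=0$, then
\begin{equation}\label{E:density}
f(g)=\int_{\gra^*}\wh m(i\xi)\,\ph_{-i\xi}(g)\,|\bfc(i\xi)|^{-2}d\xi .
\end{equation}
If $m\ne0$, then $f>0$ almost everywhere.
\end{Lem}

\begin{proof}
Again we may take $\lam_0=0$. Insert the definition of $\wh h$ into \eqref{E:pars} and change
the order of integration. This shows that \eqref{E:density} is a density of $m$.

The map $(g,k)\mapsto H(gk)$ is real-analytic and $K$ is compact. So every point of $G$ has a
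complex neighbourhood on which $H(gk)$ is holomorphic in $g$ and bounded, with imaginary part of
norm at most $\eps/2$, for all $k\in K$. There $|\ph_{-i\xi}|\le C'e^{\eps|\xi|/2}$, and
\eqref{E:density} converges uniformly. Hence $f$ is real-analytic, and $f\ge0$ because $m\ge0$.
As $G/K$ is connected, the zero set of $f$ has measure zero unless $f=0$.
\end{proof}

%--------------------------------------------------------------------
\section{Transfer from the dual Lie algebra}\label{S:transfer}

The group $G$ is still arbitrary.

\subsection{Infinitesimal characters}\label{SS:inf}
Let $G_\CC$ be the complexification of $G$, and let $U\subset G_\CC$ be the maximal compact
subgroup with Lie algebra $\gru=\grk\oplus i\grp$. Let $M$ be the centralizer of $\gra$ in $K$,
let $\grt$ be a Cartan subalgebra of $\operatorname{Lie}M$, and put
$$
\grh=\gra\oplus i\grt\subset i\gru .
$$
This is the real span of the cocharacters of a maximal torus $T$ of $G_\CC$. We regard $\gra^*$
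as the subspace of $\grh^*$ which annihilates $i\grt$. Choose positive roots $\alpha$ of $T$
compatibly with $N$, and let $W_\CC$ be the Weyl group of $T$. The half-sum of the positive
roots is $\del_\CC=\del+\del_M$, where $\del_M$ vanishes on $\gra$. The infinitesimal character
of $\pi_\lam$ is represented by
$$
\chi_\lam=\lam+\del_M\in\grh^*_\CC .
$$

Let $\check G$ be the dual group of $G_\CC$. Choose a maximal compact subgroup $\check U$ of
$\check G$ such that $E=i\operatorname{Lie}\check U$ contains $\grh^*$. We identify $\grh$ with
the subspace of $E^*$ fixed by the torus $\exp(i\grh^*)$. The $\check U$-orbit of any $Y\in E^*$
meets the closed dominant chamber of $\grh$ in a single point $Y^+$, and $Y^+$ depends
continuously on $Y$.

In the situation of \ref{SS:split} these objects are as follows.
\begin{itemize}
\item If $F=\RR$, then $\check G=G^\vee$, $E=\gre$ and $\chi_\lam=\lam$.
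\item If $F=\CC$, then $\check G=G^\vee\times G^\vee$, $E=\gre\oplus\gre$ and
$\chi_\lam=(\lam/2,\lam/2)$.
\end{itemize}

\subsection{Orbital integrals}
For $X\in E_\CC$ and $Y\in E^*$ set
$$
B(X,Y)=\int_{\check U}e^{\la\Ad(u)X,\,Y\ra}\,du .
$$
For $X\in\grh_\CC^*$ and $Y\in\grh$ set
$$
\Delta^\vee(X)=\prod_{\alpha>0}\la X,\alpha^\vee\ra,\qquad
\Delta(Y)=\prod_{\alpha>0}\la\alpha,Y\ra,\qquad
J(Y)=\prod_{\alpha>0}\frac{\sinh(\la\alpha,Y\ra/2)}{\la\alpha,Y\ra/2}.
$$
Note that $J>0$. Harish-Chandra's formula \cite[Theorem 2]{HC}, applied to $\check U$, reads
\begin{equation}\label{E:HC}
\Delta^\vee(X)\,\Delta(Y)\,B(X,Y)=\Delta^\vee(\del_\CC)\sum_{w\in W_\CC}\sgn(w)\,e^{\la wX,Y\ra}.
\end{equation}
(The constant is found by taking $X=\del_\CC$ and letting $Y\to0$.)

Let $V_\nu$ be the irreducible representation of $G_\CC$ with highest weight $\nu$. Comparing
\eqref{E:HC} with Weyl's character and dimension formulas for $G_\CC$, we get
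\begin{equation}\label{E:char}
B(\nu+\del_\CC,Y)=J(Y)\,\frac{\tr(e^Y,V_\nu)}{\dim V_\nu},\qquad Y\in\grh .
\end{equation}

\subsection{The projection $\varpi$}
We have $i\gru=i\grk\oplus\grp$. By Mostow's decomposition theorem \cite{Mo}, the map
$$
i\grk\times\grp\to\exp(i\gru),\qquad (Z,P)\mapsto e^Ze^Pe^Z
$$
is a homeomorphism. Define a continuous map $\varpi:\exp(i\gru)\to G$ by
$\varpi(e^Ze^Pe^Z)=e^P$. For example, if $G=\GL(n,\RR)$ and $S$ is a positive-definite Hermitian
matrix, then $\varpi(S)^2$ has the same eigenvalues as $S\overline S$.

The next identity is a form of the relation between spherical functions on $G$ and on $G_\CC$
found by Flensted-Jensen \cite{FJ}. We give a direct proof.

\begin{Prop}\label{P:kernel}
For all $\lam\in\gra^*_\CC$ and $Y\in\grh$,
\begin{equation}\label{E:kernel}
B(\chi_\lam,Y)=J(Y)\int_U\ph_\lam\bigl(\varpi(ue^Yu^{-1})\bigr)\,du .
\end{equation}
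\end{Prop}

\begin{proof}
Let $\Lambda$ be the set of characters $\nu$ of $T$ which lie in $\gra^*$ and satisfy
$(\nu,\beta)/(\beta,\beta)\in\ZZ_{\ge0}$ for all positive restricted roots $\beta$. It contains
$0$ and is closed under addition. It spans $\gra^*$, because $\gra^*$ is a rational subspace of
$\grh^*$ and every dominant rational point of $\gra^*$ has a positive multiple in $\Lambda$.

Let $\nu\in\Lambda$, and give $V_\nu$ a $U$-invariant inner product. By the Cartan--Helgason
theorem \cite[Ch.~V, Theorem 4.1]{He}, the vectors of $V_\nu$ killed by $\grk$ form a line. Let
$v_0$ be a unit vector in it and let $v$ be a highest weight vector. Write $G^0$ and $K^0$ for
the identity components. Since $G^0v=K^0Av$ spans $V_\nu$, we have $(v,v_0)\neq0$. For
$g\in G^0$ and $k\in K^0$,
$$
(gkv,v_0)=e^{\la\nu,H(gk)\ra}(v,v_0).
$$
Integrate this over $K^0$. We have $\int_{K^0}kv\,dk=(v,v_0)v_0$, and \eqref{E:phi} may be
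computed over $K^0$ because $K=K^0M$. Hence
$$
(gv_0,v_0)=\ph_{\nu+\del}(g),\qquad g\in G^0 .
$$

For $Z\in i\grk$ the operator $e^Z$ is self-adjoint and fixes $v_0$. Therefore
$(Sv_0,v_0)=(\varpi(S)v_0,v_0)$ for every $S\in\exp(i\gru)$. By Schur's lemma,
$$
\int_U\ph_{\nu+\del}\bigl(\varpi(ue^Yu^{-1})\bigr)\,du
=\int_U(ue^Yu^{-1}v_0,v_0)\,du=\frac{\tr(e^Y,V_\nu)}{\dim V_\nu}.
$$
Since $\chi_{\nu+\del}=\nu+\del_\CC$, this and \eqref{E:char} prove \eqref{E:kernel} for
$\lam\in\del+\Lambda$.

Now fix $Y$. Each side of \eqref{E:kernel} is an integral, over a compact space, of exponentials
of affine functions of $\lam$. So each side has the form
$\int_\gra e^{\la\lam-\del,x\ra}d\theta(x)$ with $\theta$ a finite measure of compact support.
The two measures have the same integrals against the functions $e^{\la\nu,x\ra}$,
$\nu\in\Lambda$. These functions span a unital algebra which separates the points of $\gra$.
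By the Stone--Weierstrass theorem the measures coincide.
\end{proof}

\subsection{The transfer}
Let $\theta$ be a $\check U$-invariant, $\sigma$-finite positive Borel measure on $E^*$. Let
$\mathcal T(\theta)$ be the direct image of the measure $J(Y^+)\,d\theta(Y)\,du\,dk\,dk'$ under
the map
$$
E^*\times U\times K\times K\to G,\qquad
(Y,u,k,k')\mapsto k\,\varpi(ue^{Y^+}u^{-1})\,k' .
$$
This is a spherical measure.

\begin{Thm}\label{T:transfer}
For every $\lam\in\gra^*$ we have, in $[0,\infty]$,
\begin{equation}\label{E:transfer}
\wh{\mathcal T(\theta)}(\lam)=\int_{E^*}e^{\la\chi_\lam,Y\ra}\,d\theta(Y).
\end{equation}
The same identity holds for complex $\lam$ with $\re\lam\in D(\mathcal T(\theta))$.
\end{Thm}

\begin{proof}
By Proposition \ref{P:kernel} the left side is the integral of $B(\chi_\lam,Y^+)$ against
$\theta$, and $B(\chi_\lam,Y^+)=B(\chi_\lam,Y)$. As $\theta$ is invariant, this integral equals
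the right side. For real $\lam$ all integrands are positive, so the order of integration is
irrelevant. For complex $\lam$ they are dominated by the integrands for $\re\lam$.
\end{proof}

\begin{Cor}\label{C:pd}
In the situation of \ref{SS:split} and \ref{SS:powers}, let $\Psi$ be a continuous,
$U^\vee$-invariant, positive-definite function on $\gre$. Then there is a spherical measure $m$
with $0\in D(m)$ and $\wh m(i\xi)=\Psi(\xi)$ for all $\xi\in\gra^*$.
\end{Cor}

\begin{proof}
By Bochner's theorem $\Psi(X)=\int e^{i\la X,Y\ra}d\theta(Y)$, where $\theta$ is a finite
invariant positive measure on $\gre^*$. If $F=\RR$, take $m=\mathcal T(\theta)$. If $F=\CC$,
apply $\mathcal T$ to the direct image of $\theta$ under $Y\mapsto(2Y,0)$.
\end{proof}

%--------------------------------------------------------------------
\section{The model case}\label{S:model}

Here we write down the measure which accounts for the standard representation of $\GL(n)$.
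For $c\in\RR$ and $S\in\Herm_n$ with eigenvalues $y_1,\dots,y_n$, put
\begin{equation}\label{E:w}
w_c(S)=e^{\,c\tr S-\tr e^S}\prod_{j<k}\frac{e^{y_k}-e^{y_j}}{y_k-y_j}.
\end{equation}
This extends to a continuous, positive, $U(n)$-invariant function on $\Herm_n$.

\begin{Prop}\label{P:model}
The Lebesgue measure $dS$ can be normalized, independently of $c$, so that the following holds.
If $X=\operatorname{diag}(x_1,\dots,x_n)$ and $c+\re x_j>0$ for all $j$, then
\begin{equation}\label{E:model}
\int_{\Herm_n}e^{\tr(XS)}\,w_c(S)\,dS=\prod_{j=1}^n\Gamma(c+x_j),
\end{equation}
and the integral converges absolutely.
\end{Prop}

\begin{proof}
Write $V(y)=\prod_{j<k}(y_k-y_j)$. In polar coordinates $dS$ is proportional to
$V(y)^2\,dy\,du$. The diagonal of $S$ lies in the convex hull of the permutations of $y$, so
$$
|e^{\tr(XS)}|\le\sum_{p\in\mathfrak S_n}\exp\sum_j y_j\re x_{p(j)} .
$$
Each quotient in \eqref{E:w} is at most $(1+e^{y_j})(1+e^{y_k})$. These bounds give absolute
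convergence, locally uniformly in $x$. By continuity we may assume that the $x_j$ are distinct.

For $U(n)$, formula \eqref{E:HC} says that the average of $e^{\tr(XS)}$ over the orbit of $S$ is
a constant multiple of $\det(e^{x_jy_k})/(V(x)V(y))$. So, up to a positive factor depending only
on $n$, the integral equals
$$
\frac1{V(x)}\int_{\RR^n}\det\bigl(e^{x_jy_k}\bigr)_{j,k}\,
\det\bigl(e^{(l-1)y_k}\bigr)_{l,k}\,\prod_ke^{cy_k-e^{y_k}}\,dy .
$$
Expanding the determinants and using $\int_\RR e^{zy-e^y}dy=\Gamma(z)$, we get
$$
\frac{n!}{V(x)}\det\bigl(\Gamma(c+x_j+l-1)\bigr)_{j,l}.
$$
The ratio $\Gamma(z+l-1)/\Gamma(z)$ is a monic polynomial in $z$ of degree $l-1$. Hence the last
determinant is $V(x)\prod_j\Gamma(c+x_j)$.
\end{proof}

%--------------------------------------------------------------------
\section{Basic measures: the main results}

\subsection{The measure $m_{r,a,c}$}
Let $G$ be arbitrary, with the notation of Section \ref{S:transfer}. Let
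$r:\check G\to\GL(n,\CC)$ be an algebraic representation with weights
$\mu_1,\dots,\mu_n\in\grh$. Choose a basis of weight vectors which is orthonormal for a
$\check U$-invariant inner product. Then $r_*$ maps $E$ to $\Herm_n$, and
$r_*X=\operatorname{diag}(\la X,\mu_j\ra)$ for $X\in\grh_\CC^*$. Let $q:\Herm_n\to E^*$ be the
transposed map:
$$
\la X,q(S)\ra=\tr(r_*X\cdot S).
$$

Fix $a>0$ and $c\in\RR$. We assume that the set
$$
D=\{\lam\in\gra^*\mid c+a\la\chi_\lam,\mu_j\ra>0\text{ for all }j\}
$$
is non-empty. Let $\theta$ be the direct image of $w_c(S)\,dS$ under $S\mapsto a\,q(S)$. It is
$\check U$-invariant, because $q$ is equivariant. By Proposition \ref{P:model},
\begin{equation}\label{E:laplace}
\int_{E^*}e^{\la\chi_\lam,Y\ra}d\theta(Y)=\prod_{j=1}^n\Gamma\bigl(c+a\la\chi_\lam,\mu_j\ra\bigr),
\qquad\re\lam\in D .
\end{equation}
In particular $\theta$ is $\sigma$-finite. Set $m_{r,a,c}=\mathcal T(\theta)$. Explicitly, with
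$Y(S)=a\,q(S)^+$, we have for every bi-$K$-invariant Borel function $h\ge0$
\begin{equation}\label{E:explicit}
\int_Gh\,dm_{r,a,c}=\int_{\Herm_n}\int_U
h\bigl(\varpi(ue^{Y(S)}u^{-1})\bigr)\,J(Y(S))\,w_c(S)\,du\,dS .
\end{equation}

\begin{Thm}\label{T:general}
\begin{enumerate}
\item The measure $m=m_{r,a,c}$ is the unique spherical measure such that $D(m)=D$ and
\begin{equation}\label{E:general}
\wh m(\lam)=\prod_{j=1}^n\Gamma\bigl(c+a\la\chi_\lam,\mu_j\ra\bigr),\qquad\re\lam\in D .
\end{equation}
\item Assume that the projections of $\mu_1,\dots,\mu_n$ to $\gra$ span $\gra$. Then $m$ has a
real-analytic density which is everywhere positive.
\end{enumerate}
\end{Thm}

\begin{proof}
We begin with (1). Theorem \ref{T:transfer} and \eqref{E:laplace} give $D\subset D(m)$ and
\eqref{E:general}. Suppose that $\lam'\in D(m)\setminus D$, and join a point of $D$ to $\lam'$
by a segment. By convexity $\wh m$ is bounded on this segment. But the right side of
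\eqref{E:general} tends to $+\infty$ as the segment approaches the boundary of $D$. This is a
contradiction, so $D(m)=D$. Uniqueness follows from Lemma \ref{L:unique}.

We turn to (2). Choose a $W$-fixed point $\lam_0\in D$. By our assumption
$\sum_j|\la\xi,\mu_j\ra|$ is a norm on $\gra^*$. So by Stirling's formula $\wh m(\lam_0+i\xi)$
decays exponentially. By Lemma \ref{L:density}, $m$ has a real-analytic density $f$ which is
positive almost everywhere. It remains to show that $f$ has no zeros.

Consider the measures
$$
m_1=m_{r,\,a/2,\,c/2},\qquad m_2=m_{r,\,a/2,\,(c+1)/2}.
$$
We have $D(m_1)=D\subset D(m_2)$. By what we have just proved, $m_1$ and $m_2$ have continuous
densities $f_1$ and $f_2$ which are positive almost everywhere. The duplication formula
$$
\Gamma(z)=2^{z-1}\pi^{-1/2}\,\Gamma(z/2)\,\Gamma\bigl((z+1)/2\bigr)
$$
shows that
$$
\wh m(\lam)=C\,e^{\la\lam,Z\ra}\,\wh m_1(\lam)\,\wh m_2(\lam),\qquad\re\lam\in D,
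$$
where $C>0$ and $Z$ is the projection of $(a\log2)\sum_j\mu_j$ to $\gra$. The sum $\sum_j\mu_j$
is $W_\CC$-invariant, and the centre of $\grg$ is stable under the Cartan involution. Hence $Z$
is central. By \ref{SS:twist}, \eqref{E:conv} and Lemma \ref{L:unique}, the measure $m$ is the
translate of $C\,m_1*m_2$ by $e^Z$.

The measure $m_1*m_2$ has the density
$$
g\mapsto\int_Gf_1(x)\,f_2(x^{-1}g)\,dx .
$$
This function is positive at every point, and it is lower semicontinuous by Fatou's lemma. So it
is bounded below by a positive constant on each compact set. The same then holds for $f$ almost
everywhere, and hence everywhere, since $f$ is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Take $c=ds/2$. If $F=\RR$, take $r=\rho$ and $a=1/2$. If $F=\CC$, let $r$ be the composition of
$\rho$ with the first projection $G^\vee\times G^\vee\to G^\vee$, and take $a=1$. In both cases
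\ref{SS:inf} shows that $D=D_s$, and that in terms of the weights $\mu_j$ of $\rho$
$$
\wh m_{r,a,c}(\lam)=\prod_j\Gamma\Bigl(\frac{ds+\la\lam,\mu_j\ra}2\Bigr).
$$
The $L$-factor \eqref{E:L} is this product multiplied by a positive constant and by
$e^{\la\lam,Z\ra}$, where $Z=-\frac12\log(d\pi)\sum_j\mu_j$ is central. So the required measure
$m$ is a positive multiple of the translate of $m_{r,a,c}$ by $e^Z$. It is unique by
Lemma \ref{L:unique}.

If $\ker\rho$ is finite, then the $\mu_j$ span $\gra$ and Theorem \ref{T:general}(2) applies.
For $s>0$ we have $0\in D_s$, and \eqref{E:density} identifies the density of $m$ with
$\LL_{\rho,s}$. \qed

\subsection{Quasi-split groups}\label{SS:quasi}
If $G$ is quasi-split, then $\del_M=0$. The $L$-factor of $\pi_\lam$ for the representation of
the $L$-group induced from $r$ is $\prod_j\Gamma_\CC(s+\la\lam,\mu_j\ra)$. The argument just
given, with $a=1$ and $c=s$, shows that for $s>0$ it is the transform of a spherical measure.

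%--------------------------------------------------------------------
\section{Powers of $L$-factors}\label{S:powers}

We return to the situation of \ref{SS:split} and prove Theorem \ref{T:powers}. Put
$$
\Psi_\tau(X)=\det(1+i\rho_*X)^{-\tau},\qquad X\in\gre,
$$
and fix a $U^\vee$-invariant Euclidean norm on $\gre$. In this section $B$, $\Delta$ and
$\Delta^\vee$ are the functions attached to the group $U^\vee$ and to the roots of $\bfG$.

\subsection{Sufficiency in Theorem \ref{T:powers}(1)}
Assume that $\Psi_\tau$ is positive-definite. For $c>0$ and $x\in\RR$, Gauss's product formula
gives
$$
\log\frac{\Gamma(c+ix)}{\Gamma(c)}
=\lim_{N\to\infty}\Bigl(ix\log N-\sum_{k=0}^N\log\bigl(1+\tfrac{ix}{c+k}\bigr)\Bigr).
$$
Let $x_1,\dots,x_n$ be the eigenvalues of $\rho_*X$. It follows that
$$
\prod_j\Bigl(\frac{\Gamma(c+ix_j/2)}{\Gamma(c)}\Bigr)^\tau
=\lim_{N\to\infty}N^{\,i\tau\tr(\rho_*X)/2}\prod_{k=0}^N\Psi_\tau\Bigl(\frac X{2(c+k)}\Bigr).
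$$
Products and pointwise limits of positive-definite functions are positive-definite. So the left
side is a continuous, invariant, positive-definite function on $\gre$. Take $c=ds/2$ and
multiply by the unitary character $(d\pi)^{-i\tau\tr(\rho_*X)/2}$. The restriction of the result
to $\gra^*$ is
\begin{equation}\label{E:Fs}
Q_s(\xi)=L(s,\pi_{i\xi},\rho)^\tau\big/L(s,\pi_0,\rho)^\tau .
\end{equation}
By Corollary \ref{C:pd}, $\tau$ is admissible.

\subsection{Necessity in Theorem \ref{T:powers}(1)}
We need two standard facts, see \cite[Ch.~IV, \S\S5--7]{He}.

(a) For regular $\xi\in\gra^*$ and strictly dominant $Y\in\gra$,
$$
\ph_{i\xi}(e^Y)=e^{-\la\del,Y\ra}\sum_{w\in W}\bfc(iw\xi)\,e^{i\la w\xi,Y\ra}\,R(w\xi,Y),
$$
where $R(\xi,Y/\eps)\to1$ as $\eps\to0^+$, uniformly in $\xi\in\gra^*$. This is Harish-Chandra's
expansion, together with Gangolli's bound for its coefficients.

(b) One has $|\bfc(i\xi)|^2=\bfc(i\xi)\bfc(-i\xi)$, and this function is $W$-invariant. By the
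Gindikin--Karpelevich formula $\bfc(i\xi)^{-1}=\Delta^\vee(i\xi)\,b(\xi)$, where $b$ is
continuous, has polynomial growth, and satisfies $b(0)>0$.

Assume that $\tau$ is admissible. Fix $t>0$ and put $\eps=ds$. By Corollary \ref{C:pd} the
Gaussian $e^{-t|\xi|^2/\eps^2}$ is the transform of a spherical measure. By \eqref{E:conv}, so is
its product with the function $Q_s$ of \eqref{E:Fs}. Lemma \ref{L:density} then gives
$$
\int_{\gra^*}Q_s(\xi)\,e^{-t|\xi|^2/\eps^2}\,\ph_{-i\xi}(e^{Y/\eps})\,|\bfc(i\xi)|^{-2}d\xi\ \ge\ 0
$$
for every strictly dominant $Y$. Insert (a) and (b). The terms of the sum over $W$ give equal
integrals. Substituting $\xi=\eps\eta$ and discarding positive factors, we obtain
$$
\int_{\gra^*}Q_s(\eps\eta)\,e^{-t|\eta|^2}\,\Delta^\vee(i\eta)\,b(\eps\eta)\,
e^{-i\la\eta,Y\ra}\,R(-\eps\eta,Y/\eps)\,d\eta\ \ge\ 0 .
$$

The arguments of the $\Gamma$-functions in $Q_s(\eps\eta)$ are
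$\frac\eps2(1+i\la\eta,\mu_j\ra)$. As $\Gamma(z)\sim1/z$ near $0$, we have
$Q_s(\eps\eta)\to\Psi_\tau(\eta)$ when $s\to0$. Moreover $|Q_s|\le1$. By dominated convergence,
$$
\int_{\gra^*}\Psi_\tau(\eta)\,e^{-t|\eta|^2}\,\Delta^\vee(i\eta)\,e^{-i\la\eta,Y\ra}\,d\eta\ \ge\ 0 .
$$
Average the integrand over $W$ and apply \eqref{E:HC}. Since $\Delta(Y)>0$ and
$\Delta^\vee(i\eta)\Delta^\vee(-i\eta)=\Delta^\vee(\eta)^2$, this gives
$$
\int_{\gra^*}\Psi_\tau(\eta)\,e^{-t|\eta|^2}\,B(-i\eta,Y)\,\Delta^\vee(\eta)^2\,d\eta\ \ge\ 0 .
$$
By Weyl's integration formula, the left side is a positive multiple of the Fourier transform at
$Y$ of the Schwartz function $\Psi_\tau(X)e^{-t|X|^2}$ on $\gre$. That Fourier transform is
continuous and invariant, so it is non-negative on all of $\gre^*$. Hence
$\Psi_\tau(X)e^{-t|X|^2}$ is positive-definite. Letting $t\to0$, we see that $\Psi_\tau$ is
positive-definite. \qed

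\subsection{Proof of Theorem \ref{T:powers}(2)}
By Gindikin's theorem \cite[Theorem VII.3.1]{FK}, for $\tau>0$ the function $\det(1+iS)^{-\tau}$
is positive-definite on $\Herm_n$ exactly when $\tau\in\ZZ_{>0}\cup(n-1,\infty)$. The function
$\Psi_\tau$ is its pull-back under the linear map $\rho_*$, which is an isomorphism for the
standard representation of $\GL(n)$. Both claims now follow from (1). \qed

\subsection{Proof of Theorem \ref{T:powers}(3)}
By (1), $\det(1-i\rho_*X)^{-1}$ is the characteristic function of an infinitely divisible
probability measure on $\gre^*$. Its L\'evy measure $\Pi$ is unique, and hence
$U^\vee$-invariant. Let $p:\gre^*\to\gra$ be the restriction map. The direct image of our
probability measure under $p$ has the characteristic function
$\prod_j(1-i\la\eta,\mu_j\ra)^{-1}$. So away from $0$ the measure $p_*\Pi$ is the sum of the
direct images of $t^{-1}e^{-t}dt$, $t>0$, under the maps $t\mapsto t\mu_j$. In particular, its
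support in the half-space $\sigma>0$ is the union $\mathcal R$ of the rays $\RR_{>0}\,\mu_j$.

The element $\sigma$ is fixed by $U^\vee$, so it is constant on each orbit in $\gre^*$. Let $O$
be an orbit in the support of $\Pi$ on which $\sigma>0$. Then $p(O)$ lies in the intersection of
$\mathcal R$ with a level set of $\sigma$, which is finite. Since $O$ is connected, $p(O)$ is a
single point. It contains the $W$-orbit $O\cap\gra$, so this point is $W$-fixed.

Thus in the half-space $\sigma>0$ the measure $p_*\Pi$ is supported on $W$-fixed points. So
every $\mu_j$ is $W$-fixed, which means that $\rho$ is trivial on the derived group of $G^\vee$.
Hence $\rho$ is a direct sum of characters. \qed

\end{document}
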